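# A short proof of the multiplicity of semiclassical standing waves for fractional Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Chen proved that the semiclassical fractional nonlinear Schrödinger equation has at least $l(M)$ solutions concentrating near a non-degenerate compact critical manifold $M$ of the potential, where $l(M)$ is the cup length. We give a short proof. We centre the equation at the spike and add $\sum_j c_j\tanh y_j$ to the potential. The problem then becomes a regular perturbation of a compact non-degenerate critical manifold, and one application of the ordinary implicit function theorem reduces it to a function on $M$. No decay rates, error estimates or energy expansions are needed. The proof works in every dimension, for $C^2$ potentials, and gives $\operatorname{cat}(M)\ge l(M)$ solutions.

## 1. Introduction

Let $n\ge1$ and $0<s<1$. We consider

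$$
\varepsilon^{2s}(-\Delta)^su+u+V(x)u=|u|^{p-1}u,\qquad u\in H^s(\mathbb R^n),\tag{1}
$$

where $p>1$, and $p<\frac{n+2s}{n-2s}$ if $n>2s$. Equivalently, $p>1$ and

$$
\gamma:=\frac{2s}{n}-\frac{p-1}{p+1}>0 .\tag{2}
$$

A *non-degenerate compact critical manifold* of $V$ is a smooth compact submanifold $M\subset\mathbb R^n$, without boundary, such that

$$
\nabla V(m)=0\quad\text{and}\quad \ker D^2V(m)=T_mM\qquad\text{for all } m\in M.
$$

The cup length $l(M)$ is one plus the largest number of real cohomology classes of positive degree with non-zero product. The category $\operatorname{cat}(M)$ is the least number of closed sets, contractible in $M$, that cover $M$. We write $C^k_b$ for the $C^k$ functions whose derivatives of order $0,\dots,k$ are bounded. For $\lambda>0$, let $U_\lambda$ be the positive radial ground state of $(-\Delta)^sU+\lambda U=U^p$.

**Theorem.** *Let $V\in C^2_b(\mathbb R^n)$ with $\inf(1+V)>0$, and let $M$ be a non-degenerate compact critical manifold of $V$. For all small $\varepsilon>0$, equation (1) has at least $\operatorname{cat}(M)\ge l(M)$ distinct continuous solutions. For each of these solutions $u$ there are $m\in M$ and $\xi\in\mathbb R^n$ such that*

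$$
|\xi-m|+\big\|u(\xi+\varepsilon\,\cdot)-U_{1+V(m)}\big\|_{H^s\cap L^\infty}\le\omega(\varepsilon),\tag{3}
$$

*where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.*

By (3), $u(\xi)$ stays away from zero, while $u\to0$ uniformly on $\{|x-\xi|\ge\delta\}$ for each $\delta>0$. Every sequence $\varepsilon\to0$ has a subsequence along which $\xi\to x_0\in M$, and then $u(x)\to0$ for all $x\ne x_0$. So the solutions concentrate near points of $M$ in the sense of [4].

### Previous results

For $s=1$, Floer and Weinstein [11] first constructed spikes at a non-degenerate critical point. Ambrosetti, Malchiodi and Secchi [2] obtained $l(M)$ solutions near a critical manifold. For $0<s<1$, Chen's main theorem [4] gives $l(M)$ solutions when $n>4-4s$ and $0\le V\in C^3_b$. It is contained in the theorem above.

Chen's proof follows [2]. It estimates the error of a family of approximate solutions and inverts the linearization uniformly on moving orthogonal complements. It then estimates the correction and its derivative, expands the reduced energy in $C^1$, and applies a perturbation theorem of Chang [3, Ch. II, Theorem 6.4].

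Dávila, del Pino and Wei [8] carry out a Lyapunov–Schmidt reduction in weighted $L^\infty$ spaces, in all dimensions and for several spikes. Their $C^1$ expansion can also be combined with Chang's theorem. Thus the restriction $n>4-4s$ can already be removed by that route, at the cost of their weighted linear theory.

To my knowledge these are the simplest existing routes to Chen's theorem. The variational multiplicity results [5, 10] allow more general nonlinearities, but concern sets of minima of $V$.

### What is new

The main contribution is the proof, which needs none of the estimates or expansions just listed, and does not use Chang's theorem. It rests on two observations.

1. Adding $\sum_jc_j\tanh y_j$ to the rescaled potential removes the translation degeneracy. An exact identity then forces $c=0$ at every critical point with non-zero profile (Section 3).
2. After the equation is multiplied by the resolvent of its full linear part, its linearization is norm-continuous up to $\varepsilon=0$ (Section 4). This removes the obstacle to using the implicit function theorem that is noted in [2, §4.1].

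The bound $\operatorname{cat}(M)$ and the weaker hypotheses come at no extra cost. The bound can be strictly better than Chen's: $l(\mathbb{RP}^2)=1$, whereas $\operatorname{cat}(\mathbb{RP}^2)=3$.

Several ingredients have precedents. The identity in Lemma 1 is the usual tool for locating spikes [17, 9]; we give a proof that needs no regularity theory. The numbers $c_j$ are Lagrange multipliers for a barycentre-type constraint, a device used in min-max arguments such as [7]. Magnus [14] gave an implicit-function approach for $s=1$ and isolated critical points. The reduction in Section 5 is the classical one for a regular perturbation of a critical manifold [18, 1].

## 2. Tools

Besides textbook analysis, we quote two results. Neither involves $V$ or $\varepsilon$. The first is also the starting point of [4] and [8]. Write $H=H^s(\mathbb R^n)$, $H^*=H^{-s}(\mathbb R^n)$ and $f(t)=|t|^{p-1}t$. Integrals are over $\mathbb R^n$ unless limits are shown.

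**(A) The ground state** (Frank–Lenzmann [12] for $n=1$; Frank–Lenzmann–Silvestre [13, Proposition 3.1 and Theorem 3], rescaled). *For $\lambda>0$, the equation $(-\Delta)^sU+\lambda U=U^p$ has a positive radial ground state $U=U_\lambda\in H^{2s+1}\cap C^\infty$, which tends to $0$ at infinity. The kernel of*

$$
L=(-\Delta)^s+\lambda-pU^{p-1}
$$

*in $L^2$ is spanned by $\partial_1U,\dots,\partial_nU$.*

**(B) The Lusternik–Schnirelmann theorem** ([6, Chapter 1]; see [16] for $C^1$ functions). *A $C^1$ function on a compact manifold $M$ without boundary has at least $\operatorname{cat}(M)$ critical points, and $\operatorname{cat}(M)\ge l(M)$.*

We also record two elementary facts.

**(C)** *The map $f:H\to H^*$ is $C^1$, and each $f'(v):H\to H^*$ is compact.*

Indeed, $H\subset L^{p+1}$ by (2). By Hölder's inequality, multiplication by $w$ maps $H$ to $H^*$ with norm at most $C\|w\|_{(p+1)/(p-1)}$. This operator is compact for $w\in C_c$ by Rellich's theorem, and hence for all $w\in L^{(p+1)/(p-1)}$ by density. The Gateaux derivative $f'(v)$ is multiplication by $p|v|^{p-1}$, which depends continuously on $v\in H$ in $L^{(p+1)/(p-1)}$. This proves (C).

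Put $\kappa=\frac12\inf(1+V)$. For a bounded function $Q\ge\kappa$, define

$$
A_Q=(-\Delta)^s+Q:H\to H^*,\qquad R_Q=A_Q^{-1},\qquad
I_Q(v)=\tfrac12\langle A_Qv,v\rangle-\tfrac1{p+1}\int|v|^{p+1}.
$$

By the Lax–Milgram theorem, $R_Q$ exists and is bounded independently of $Q$. By (C), $I_Q\in C^2(H)$, with $I_Q'(v)=A_Qv-f(v)$.

**(D)** *Suppose that the functions $Q_i\ge\kappa$ are uniformly bounded and converge pointwise to $Q$. Then $R_{Q_i}g\to R_Qg$ in $H$, uniformly for $g$ in compact subsets of $H^*$.*

Indeed, $R_{Q_i}g-R_Qg=R_{Q_i}[(Q-Q_i)R_Qg]$, and the bracket tends to $0$ in $L^2$ by dominated convergence. Since the $R_{Q_i}$ are uniformly bounded, the convergence is uniform on compact sets.

## 3. An auxiliary functional

**Lemma 1.** *Let $Q\in C^1_b$ with $Q\ge\kappa$, and let $v\in H$ satisfy $A_Qv=f(v)$. Then $\int(\partial_jQ)\,v^2=0$ for every $j$.*

*Proof.* Suppose that $\mu=\frac12\int(\partial_jQ)v^2\ne0$, and let $v_t=v(\cdot-te_j)$. Only the potential term of $I_Q$ changes under translation, so

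$$
I_Q(v_t)-I_Q(v)=\tfrac12\int\big(Q(y+te_j)-Q(y)\big)v^2=\mu t+o(t).
$$

Give $H$ the equivalent norm $\|\phi\|^2=\langle A_Q\phi,\phi\rangle$. For small $t\neq0$, write $v_t-v=\delta_t\phi_t$ with $\delta_t>0$ and $\|\phi_t\|=1$. Then $\delta_t\to0$ as $t\to0$. Taylor's formula at the critical point $v$ gives

$$
\mu t+o(t)=\tfrac12\delta_t^2\big(1-\langle f'(v)\phi_t,\phi_t\rangle+o(1)\big).\tag{4}
$$

In particular $|t|=O(\delta_t^2)$. Hence, for $\psi\in C_c^\infty$,

$$
\int\phi_t\psi=\delta_t^{-1}\int v\,\big(\psi(\cdot+te_j)-\psi\big)=O(|t|/\delta_t)\to0 .
$$

So $\phi_t\rightharpoonup0$ in $H$, and $f'(v)\phi_t\to0$ by compactness. The right side of (4) is therefore positive for all small $t\ne0$. The left side changes sign, which is a contradiction. ∎

Let $\tau(y)=(\tanh y_1,\dots,\tanh y_n)$. Our unknown is

$$
z=(\xi,c,v)\in E:=\mathbb R^n\times\mathbb R^n\times H,\qquad\text{always with }\ \textstyle\sum_j|c_j|<\kappa .
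$$

For $\varepsilon\ge0$ define

$$
Q(y)=1+V(\xi+\varepsilon y)+c\cdot\tau(y),\qquad J_\varepsilon(\xi,c,v)=I_Q(v).\tag{5}
$$

Then $Q\ge\kappa$, and $J_\varepsilon$ is $C^1$, with

$$
\partial_\xi J_\varepsilon=\tfrac12\int\nabla V(\xi+\varepsilon y)\,v^2,\qquad
\partial_cJ_\varepsilon=\tfrac12\int\tau\,v^2,\qquad
\partial_vJ_\varepsilon=A_Qv-f(v).
$$

**Lemma 2.** *Let $\varepsilon>0$, and let $(\xi,c,v)$ be a critical point of $J_\varepsilon$ with $v\ne0$. Then $c=0$, and $u(x)=v((x-\xi)/\varepsilon)$ solves (1). Distinct such critical points give distinct solutions.*

*Proof.* Since $\partial_vJ_\varepsilon=0$, Lemma 1 gives

$$
0=\int(\partial_jQ)v^2=\varepsilon\int\partial_jV(\xi+\varepsilon y)\,v^2+c_j\int\operatorname{sech}^2(y_j)\,v^2 .
$$

The first term on the right vanishes because $\partial_\xi J_\varepsilon=0$. Hence $c=0$, and $A_Qv=f(v)$ is equation (1) in the variable $y=(x-\xi)/\varepsilon$.

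Suppose that a second critical point $(\tilde\xi,0,\tilde v)$ gives the same $u$. Then $\tilde v=v(\cdot-\sigma)$ with $\sigma=(\xi-\tilde\xi)/\varepsilon$. The equation $\partial_cJ_\varepsilon=0$ at the two points gives

$$
\int\tanh(y_j+\sigma_j)\,v^2=0=\int\tanh(y_j)\,v^2\qquad\text{for all } j.
$$

Since $\tanh$ is strictly increasing, $\sigma=0$. ∎

## 4. The problem is regular at $\varepsilon=0$

The Hessian of $J_\varepsilon$ need not be norm-continuous at $\varepsilon=0$, because $V(\xi+\varepsilon y)$ need not converge uniformly in $y$. We therefore apply $R_Q$ to $\partial_vJ_\varepsilon$. Write $a=(\xi,c)$ and, with $Q$ as in (5), set

$$
G_\varepsilon(a,v)=\big(\partial_aJ_\varepsilon,\ R_Q\,\partial_vJ_\varepsilon\big)=\Big(\tfrac12\int(\nabla_aQ)\,v^2,\ \ v-R_Qf(v)\Big)\in E .
$$

The zeros of $G_\varepsilon$ are exactly the critical points of $J_\varepsilon$.

**Lemma 3.** *Each $G_\varepsilon$ is $C^1$. Both $G_\varepsilon(z)$ and its derivative $DG_\varepsilon(z)$ are norm-continuous in $(\varepsilon,z)$, including at $\varepsilon=0$.*

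*Proof.* The functions $Q$, $\nabla_aQ$ and $D_a^2Q$ are uniformly bounded, and for each fixed $y$ they are continuous in $(\varepsilon,a)$. For fixed $\varepsilon$, the map $a\mapsto Q\in L^\infty$ is $C^1$, since $\nabla V$ is Lipschitz. So $a\mapsto R_Q$ is $C^1$. Differentiating in the direction $(b,\phi)\in\mathbb R^{2n}\times H$ gives

$$
DG_\varepsilon(z)(b,\phi)=
\begin{pmatrix}
\frac12\int(D_a^2Q\,b)\,v^2+\int(\nabla_aQ)\,v\phi\\[4pt]
\phi-R_Qf'(v)\phi+R_Q\big[(b\cdot\nabla_aQ)\,R_Qf(v)\big]
\end{pmatrix}.\tag{6}
$$

By dominated convergence, (C) and (D), the following depend continuously on $(\varepsilon,z)$:

- the matrix $\int(D_a^2Q)v^2$;
- the function $(\nabla_aQ)v$, in $L^2$;
- the functions $R_Qf(v)$ and $R_Q[(\partial_{a_j}Q)R_Qf(v)]$, in $H$.

This accounts for $G_\varepsilon$ and for every term of (6) except $R_Qf'(v)$. If $(\varepsilon_i,z_i)\to(\varepsilon,z)$, then

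$$
R_{Q_i}f'(v_i)-R_Qf'(v)=R_{Q_i}\big(f'(v_i)-f'(v)\big)+(R_{Q_i}-R_Q)f'(v).
$$

The first term tends to $0$ in operator norm by (C). So does the second, by (D), because $f'(v)$ is compact. ∎

From now on we assume that $M$ is connected. This loses nothing: category is additive over the finitely many components, and by Lemma 2 the solutions found near different components are distinct. Then $1+V$ equals a constant $\lambda$ on $M$. Put

$$
U=U_\lambda,\qquad z_m=(m,0,U)\quad(m\in M).
$$

**Lemma 4.** *We have $G_0(z_m)=0$ and*

$$
DG_0(z_m)=\tfrac12\|U\|_2^2\,D^2V(m)\oplus B,
$$

*where $B$ is an isomorphism of $\mathbb R^n\times H$.*

*Proof.* At $\varepsilon=0$ and $z=z_m$ we have

$$
Q\equiv\lambda,\qquad \nabla_aQ=(0,\tau),\qquad D_a^2Q=D^2V(m)\oplus0,\qquad R_\lambda f(U)=U.
$$

Also $\int\tau U^2=0$, since $U$ is radial. So $G_0(z_m)=0$, and (6) has the stated form with

$$
B(d,\phi)=\Big(\int\tau U\phi,\ \ \phi-R_\lambda f'(U)\phi+R_\lambda[(d\cdot\tau)U]\Big).
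$$

This is the identity plus a compact operator, so it suffices to prove that $B$ is injective. Integration by parts gives

$$
\int\tau_i\,U\,\partial_jU=-\beta_j\delta_{ij},\qquad \beta_j=\tfrac12\int\operatorname{sech}^2(y_j)\,U^2>0.\tag{7}
$$

Suppose that $B(d,\phi)=0$. Then $L\phi+(d\cdot\tau)U=0$. Pair this equation with $\partial_jU\in\ker L$. By (7) we get $d_j=0$. So $L\phi=0$, and $\phi=\sum_j\theta_j\partial_jU$ by (A). Finally $0=\int\tau_jU\phi=-\beta_j\theta_j$, so $\phi=0$. ∎

## 5. Proof of the theorem

### Step 1. The implicit function theorem

Let $P_m$ be the orthogonal projection of $E$ onto $T_mM\times\{0\}\times\{0\}$. It depends smoothly on $m$. Define

$$
F(\varepsilon,m,z)=(1-P_m)\,G_\varepsilon(z)+P_m(z-z_m).
$$

Then $F(0,m,z_m)=0$. The symmetric matrix $D^2V(m)$ vanishes on $T_mM$ and is an isomorphism of $(T_mM)^\perp$. By Lemma 4, the operator

$$
S_m:=D_zF(0,m,z_m)=DG_0(z_m)+P_m
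$$

is therefore invertible. By Lemma 3, $F$, $D_zF$ and $D_mF$ are jointly continuous.

We can thus apply the implicit function theorem, uniformly in $m$. Explicitly, since $M$ is compact, there are $r,\varepsilon_0>0$ such that $z\mapsto z-S_m^{-1}F(\varepsilon,m,z)$ is a $\frac12$-contraction of the ball $\|z-z_m\|\le r$ into its interior, for all $m\in M$ and $0\le\varepsilon\le\varepsilon_0$. Denote its fixed point by

$$
Z_\varepsilon(m)=\big(\xi_\varepsilon(m),c_\varepsilon(m),v_\varepsilon(m)\big).
$$

It is $C^1$ in $m$. Both $Z_\varepsilon(m)$ and $D_mZ_\varepsilon(m)=-(D_zF)^{-1}D_mF$ are continuous in $(\varepsilon,m)$, and $Z_0(m)=z_m$. Hence

$$
Z_\varepsilon\to Z_0\quad\text{in }C^1(M,E)\quad\text{as }\varepsilon\to0.\tag{8}
$$

The two summands of $F$ are orthogonal, so both vanish at $Z_\varepsilon(m)$. That is,

$$
\xi_\varepsilon(m)-m\perp T_mM,\qquad G_\varepsilon(Z_\varepsilon(m))=(g,0,0)\ \text{ for some } g=g_\varepsilon(m)\in T_mM.\tag{9}
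$$

For small $\varepsilon$, (8) gives $v_\varepsilon(m)\ne0$. By (8), (9) and the tubular neighbourhood theorem, $m$ is the unique point of $M$ nearest to $\xi_\varepsilon(m)$. So $Z_\varepsilon$ is injective.

### Step 2. Counting solutions

Let $\Phi_\varepsilon=J_\varepsilon\circ Z_\varepsilon\in C^1(M)$. By (9), at the point $Z_\varepsilon(m)$ we have $\partial_\xi J_\varepsilon=g$, $\partial_cJ_\varepsilon=0$ and $\partial_vJ_\varepsilon=0$. Differentiate $\Phi_\varepsilon$ in the tangent direction $g$. For small $\varepsilon$,

$$
d\Phi_\varepsilon(m)[g]=g\cdot D\xi_\varepsilon(m)g\ \ge\ \tfrac12|g|^2,
$$

because by (8) the map $D\xi_\varepsilon(m)$ tends to the inclusion $T_mM\to\mathbb R^n$, uniformly in $m$.

So if $m$ is a critical point of $\Phi_\varepsilon$, then $g=0$, and $Z_\varepsilon(m)$ is a critical point of $J_\varepsilon$. By (B) there are at least $\operatorname{cat}(M)\ge l(M)$ such points $m$. By Lemma 2 and the injectivity of $Z_\varepsilon$, they give distinct solutions of (1). By (8), these solutions satisfy (3) with the $H^s$ norm.

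### Step 3. Uniform convergence

It remains to obtain the $L^\infty$ norm in (3), which is a standard bootstrap. The operator $R_\lambda$ is convolution with

$$
k=\int_0^\infty e^{-\lambda t}h_t\,dt,\qquad h_t(y)=t^{-n/(2s)}h_1\big(t^{-1/(2s)}y\big).
$$

Here $h_1$, the kernel of $e^{-(-\Delta)^s}$, is a bounded probability density. Hence $k\in L^\rho$ whenever $\rho\geq1$ and $1-1/\rho<2s/n$. By Young's inequality,

$$
R_\lambda:L^{q_1}\to L^{q_2}\ \text{ is bounded if }\ 1\le q_1\le q_2\le\infty\ \text{ and }\ \frac1{q_1}-\frac1{q_2}<\frac{2s}n.\tag{10}
$$

Take any sequence $\varepsilon_i\to0$ and any critical points $(\xi_i,0,v_i)$ from Step 2. Their potentials $Q_i=1+V(\xi_i+\varepsilon_i\,\cdot)$ are uniformly bounded and tend to $\lambda$ pointwise. We have

$$
v_i-U=R_\lambda\big[f(v_i)-f(U)\big]+R_\lambda\big[(\lambda-Q_i)v_i\big].
$$

Suppose that $v_i\in L^q$ and $v_i\to U$ in $L^q$, for some $q\in[p+1,\infty)$. This holds for $q=p+1$ by (8). Then the first bracket tends to $0$ in $L^{q/p}$, and the second tends to $0$ in $L^q$.

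Let $\tilde q\in[q,\infty]$ satisfy $1/q-1/\tilde q<\gamma$. By (2),

$$
\frac1q-\frac1{\tilde q}\ \le\ \frac pq-\frac1{\tilde q}\ <\ \frac{p-1}{p+1}+\gamma=\frac{2s}n .
$$

So (10) gives $v_i\in L^{\tilde q}$ and $v_i\to U$ in $L^{\tilde q}$. After finitely many steps we reach $\tilde q=\infty$. The last step convolves functions in dual Lebesgue spaces, so each $v_i$ is continuous. Since the sequence was arbitrary, (3) follows. ∎

## 6. Remarks

**Positivity.** The solutions can be taken positive. The proof is unchanged if $f(t)$ is replaced by $t_+^p$, and $|v|^{p+1}$ by $v_+^{p+1}$. Testing $A_Qv=v_+^p$ with $v_-$ and using $\langle(-\Delta)^sv_+,v_-\rangle\le0$ gives $v\ge0$. With $\Lambda=\sup Q$ we then have $v=R_\Lambda[v^p+(\Lambda-Q)v]>0$, since the kernel of $R_\Lambda$ is positive.

**The local case.** For $s=1$, statement (A) is the classical non-degeneracy theorem (see [15]). The same proof then gives the theorem for the ordinary Laplacian.
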